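\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\ldimB}{\underline{\dim}_{\mathrm B}}
\newcommand{\eps}{\varepsilon}

\title{On the critical Hausdorff measure of self-affine sponges}
\author{Claude}
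\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a Gatzouras--Lalley sponge in $\bbR^d$. We prove that its Hausdorff and box dimensions coincide if and only if it has positive and finite Hausdorff measure for some gauge function. When the dimensions differ, we prove that the Hausdorff measure of $K$ in its dimension is infinite, and not $\sigma$-finite, provided that $K$ either carries an ergodic measure of full dimension or satisfies an explicit non-degeneracy condition. Under a mild assumption on the digits, this condition holds for almost all contraction ratios. Peres's theorem on Bedford--McMullen carpets thus extends to an open set of sponges with a Das--Simmons dimension gap, where no invariant measure comes close to full dimension.
\end{abstract}

\maketitle

\section{Introduction}

A compact set $K$ invariant under a conformal expanding toral endomorphism satisfies
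\begin{equation}\label{A}\tag{A}
\dimH K=\dimB K,
\end{equation}
by a theorem of Furstenberg \cite{Fu}. For self-affine carpets this equality is exceptional \cite{Be,Mc}, and McMullen asked for the Hausdorff measure of a carpet in its own dimension when \eqref{A} fails. Peres \cite{Pe} showed that it is infinite. In this paper we study McMullen's question in $\bbR^d$, for sponges whose contraction ratios vary from digit to digit.

Let $d\ge2$ and let $\calD\subset\mathbb Z^d$ be a finite set with at least two elements. Let $\tau_i$ be the projection that retains the coordinates numbered $i,\dots,d$, and put $\calD_i=\tau_i(\calD)$. Thus $\calD_1=\calD$, and $\calD_{d+1}$ is a single point. For $1\le i\le d$ and $y\in\calD_i$, let $f_{i,y}$ be a similarity of $[0,1]$ into itself with ratio $e^{-\chi_i(y)}$. We also regard $\chi_i$ as a function on $\calD$. Assume that
\begin{gather}
\chi_1(x)>\chi_2(x)>\dots>\chi_d(x)>0\quad\text{for }x\in\calD,\label{eq:order}\\
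f_{i,y}((0,1))\cap f_{i,y'}((0,1))=\emptyset\quad\text{if }y\ne y'\text{ and }\tau_{i+1}y=\tau_{i+1}y'.\label{eq:disjoint}
\end{gather}
The attractor $K$ of the maps $f_{1,\tau_1x}\times\dots\times f_{d,\tau_dx}$, $x\in\calD$, is called a \emph{Gatzouras--Lalley sponge}. Let $R\colon\calD^\bbN\to K$ be its coding map and write $\gamma=\dimH K$. We say that $K$ has \emph{uniform fibres} if there are $\beta_1,\dots,\beta_d\ge0$ such that
\begin{equation}\label{eq:uniform}
\sum_{y\in\calD_i\colon\tau_{i+1}y=z}e^{-\beta_i\chi_i(y)}=1\quad\text{for }1\le i\le d\text{ and }z\in\calD_{i+1}.
\end{equation}

A \emph{gauge function} is a continuous increasing function $\varphi$ with $\varphi(0)=0$, and $\calH^\varphi$ is the associated Hausdorff measure. As in Z.~Feng \cite{Fe}, we compare \eqref{A} with the condition
\begin{equation}\label{B}\tag{B}
0<\calH^\varphi(K)<\infty\quad\text{for some gauge function }\varphi,
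\end{equation}
and with a condition on invariant measures, which here takes the form
\begin{equation}\label{C}\tag{C}
\dimH R\mu=\dimH K\quad\text{for some shift-ergodic measure }\mu\text{ on }\calD^\bbN.
\end{equation}
Here $\dimH R\mu$ is the infimum of the dimensions of Borel sets of positive $R\mu$-measure. The alternative to \eqref{B} that we seek is
\begin{equation}\label{D}\tag{D}
\calH^{\varphi_\alpha}(K)=\infty\ \text{ for all }0<\alpha<1,\quad\text{where }\varphi_\alpha(r)=r^\gamma\exp(-|\log r|^\alpha).
\end{equation}
Since $\varphi_\alpha(r)/r^\gamma\to0$ as $r\to0$, condition \eqref{D} implies that $\calH^\gamma(K)=\infty$ and that $K$ is not $\sigma$-finite for $\calH^\gamma$.

The earlier results are as follows. For $d=2$, Lalley and Gatzouras \cite{LG} proved \eqref{C}, and showed that each of \eqref{A} and $0<\calH^\gamma(K)<\infty$ is equivalent to uniform fibres. Qiu and Wang \cite{QW1} extended Peres's theorem to the planar carpets of Bara\'nski and of Gatzouras--Lalley type, and noted that the passage to sponges is unclear. For constant contraction ratios, \eqref{C} is due to Kenyon and Peres \cite{KP}. In that setting Feng \cite{Fe} obtained the equivalence of \eqref{A} and \eqref{B} for Bedford--McMullen sponges and for planar subshifts with weak specification. Qiu and Wang \cite{QW2} then proved Peres's conjecture for subshifts with weak specification, in every dimension. Kolossv\'ary \cite{Ko} computed the box dimension of Gatzouras--Lalley sponges and discussed its relation to the Hausdorff dimension.

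These proofs of infinite measure all work with measures close to an invariant measure of full dimension. For $d\ge3$ and variable ratios there may be no such measure. Das and Simmons \cite{DS} found sponges with a \emph{dimension gap}: $\gamma$ is strictly larger than the supremum of the dimensions of the invariant measures. To our knowledge, it was not known for any such sponge whether $\calH^\gamma(K)$ is even positive.

Our first result has no additional hypothesis on the sponge.

\begin{theorem}\label{thm:all}
Let $K$ be a Gatzouras--Lalley sponge.
\begin{enumerate}[(i)]
\item Each of \eqref{A} and \eqref{B} holds if and only if $K$ has uniform fibres. In that case \eqref{C} holds and $0<\calH^\gamma(K)<\infty$.
\item If \eqref{C} holds and \eqref{A} fails, then \eqref{D} holds.
\end{enumerate}
\end{theorem}

Our main result does not assume \eqref{C}. Call $\{x\in\calD:\tau_2x=y\}$ the \emph{column} over $y\in\calD_2$, and put
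\[
Z_\lambda(y)=\sum_{x\in\calD\colon\tau_2x=y}e^{-\lambda\chi_1(x)}.
\]
We say that $K$ is \emph{non-degenerate} if
\begin{enumerate}[(N1)]
\item $\chi_1$ is not constant on some column, and
\item there are no $\lambda>0$, $\nu\in\bbR$ and $u\colon\calD_3\to\bbR$ with $\log Z_\lambda=\nu\chi_2+u\circ\tau_3$ on $\calD_2$.
\end{enumerate}

\begin{theorem}\label{thm:gap}
Every non-degenerate Gatzouras--Lalley sponge satisfies \eqref{D}. In particular, its Hausdorff measure in its dimension is infinite and not $\sigma$-finite.
\end{theorem}

For fixed $\calD$, let $\Omega(\calD)\subset\prod_{i=1}^d\bbR^{\calD_i}$ be the open set of exponents $\chi=(\chi_i)$ that satisfy \eqref{eq:order} and $\sum_{\tau_{i+1}y=z}e^{-\chi_i(y)}<1$ for all $i$ and $z$. Each of these is realised by sponges.

\begin{corollary}\label{cor:generic}
\leavevmode
\begin{enumerate}[(i)]
\item If $\#\calD_1>\#\calD_2\ge\#\calD_3+3$, then \eqref{D} holds for all sponges whose exponents lie in an open dense subset of $\Omega(\calD)$ of full Lebesgue measure.
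\item For $d=3$ and a suitable $\calD$, there is a nonempty open set of exponents for which the sponges have a dimension gap and satisfy \eqref{D}.
\end{enumerate}
\end{corollary}

One case is left undecided. If $K$ is degenerate and has a dimension gap, Theorem~\ref{thm:all} shows that $\calH^\gamma(K)$ is $0$ or $\infty$, but we do not determine which. Positivity is not a formal consequence of invariance: Example~\ref{ex:zero} gives a compact invariant set of a diagonal toral endomorphism that satisfies \eqref{A} and has zero Hausdorff measure in its dimension.

We now describe the proofs. Following Das and Simmons, we use product measures whose marginals change along a path $p$ of probability vectors. The entropy of such a measure at scale $e^{-b}$ is a function $S_p(b)$, and some path has $S_p(b)\ge\gamma b$ for all $b$. To obtain \eqref{D} we must find a path with a surplus, $S_p(b)\ge\gamma b+b^\alpha$, large enough to absorb the random fluctuations. Under \eqref{C} the optimal path can be taken constant, and a perturbation in the manner of \cite{Pe,QW2} suffices. Condition \eqref{B} is treated by the translation-invariance argument of Bedford, Mandelbrot and Lalley--Gatzouras (see \cite{LG,Pe}), in the form of exchangeability.

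In the presence of a gap we know neither $\gamma$ nor the optimal path, which we only know to be measurable. Non-degeneracy lets us exchange entropy between the first two coordinates without changing any exponent. The exchange has an unknown, time-dependent rate and acts with a variable delay. By the minimax theorem, a surplus then follows from a Hardy-type inequality for this delay (Proposition~\ref{prop:hardy}). The main point is that the inequality holds for \emph{every} bounded measurable rate, once the path is suitably rescaled.

The paper is organized as follows. Section~\ref{sec:prelim} contains the estimates for paths. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, the Hardy-type inequality in Section~\ref{sec:hardy}, and Theorem~\ref{thm:gap} and Corollary~\ref{cor:generic}(i) in Section~\ref{sec:gap}. The examples, including those for Corollary~\ref{cor:generic}(ii), are in Section~\ref{sec:ex}.

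\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line, and $A\approx A'$ means $cA\le A'\le CA$. Unless we say otherwise, the constants in this section depend only on $\calD$ and on upper and lower bounds for the $\chi_i$.

\subsection{Approximate cubes}
For $\omega\in\calD^\bbN$ and $b>0$, let $n_i=n_i(\omega,b)$ be the least $n$ with $\sum_{j\le n}\chi_i(\omega_j)\ge b$. Put $n_0=0$. By \eqref{eq:order}, $n_1\le\dots\le n_d$. The \emph{cube of level $b$} containing $\omega$ is
\[
Q_b(\omega)=\{\omega'\in\calD^\bbN:\tau_i\omega'_j=\tau_i\omega_j\text{ for }1\le i\le d\text{ and }j\le n_i\}.
\]
The cubes of level $b$ form a partition, which becomes finer as $b$ increases. For $G\subset\calD^\bbN$ put
\[
\calM^\varphi(G)=\lim_{b\to\infty}\inf\Big\{\sum_k\varphi(e^{-b_k}):G\subset\bigcup_kQ_{b_k}(\omega^{(k)}),\ b_k\ge b\Big\}.
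\]
This is a metric outer measure, so its restriction to the Borel sets is a measure.

\begin{lemma}\label{lem:net}
For every gauge function $\varphi$ and every $F\subset K$, we have $\calH^\varphi(F)\approx\calM^\varphi(R^{-1}F)$. The number of cubes of level $b$ is comparable to the least number of sets of diameter $e^{-b}$ that cover $K$.
\end{lemma}

\begin{proof}
The set $R(Q_b(\omega))$ lies in the box $\prod_if_{i,\tau_i\omega_1}\circ\dots\circ f_{i,\tau_i\omega_{n_i}}([0,1])$, whose sides have lengths in $[ce^{-b},e^{-b}]$. Take two distinct cubes of level $b$, and let $i$ be the largest index for which their words $\tau_i\omega_1\cdots\tau_i\omega_{n_i}$ differ. Neither word is a prefix of the other. At the first place where they differ, the two letters have the same image under $\tau_{i+1}$, because $n_i\le n_{i+1}$. By \eqref{eq:disjoint} the two boxes have disjoint interiors. Hence a set of diameter at most $e^{-b}$ meets at most $C$ boxes of level $b$. Conversely, each box is covered by $C$ sets of diameter at most $e^{-b}$.
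\end{proof}

\subsection{Paths}
Let $\calP$ be the set of probability vectors on $\calD$, and let $\calP_\eps$ consist of those with all entries at least $\eps$. With $H$ denoting Shannon entropy, put
\[
\chi_i(p)=\sum_xp(x)\chi_i(x),\qquad h_i(p)=H(\tau_ip)-H(\tau_{i+1}p),\qquad\delta(p)=\sum_{i=1}^d\frac{h_i(p)}{\chi_i(p)}.
\]
The conditional entropies $h_i$ are nonnegative, continuous and concave. If $p$ is strictly positive, the derivative of $h_i$ in a direction $v$ with $\sum_xv(x)=0$ is $\langle I_i,v\rangle$, where
\[
I_i(x)=I_i^p(x)=-\log\frac{\tau_ip(\tau_ix)}{\tau_{i+1}p(\tau_{i+1}x)}.
\]

A \emph{path} is a measurable map $t\mapsto p_t$ from $(0,\infty)$ to $\calP$. Let $N_i(t)=\int_0^t\chi_i(p_s)\,ds$ and $t_i(b)=N_i^{-1}(b)$, so that $0=t_0<t_1(b)<\dots<t_d(b)$. Define
\begin{equation}\label{eq:S}
S_p(b)=\sum_{i=1}^d\int_0^{t_i(b)}h_i(p_t)\,dt=\sum_{i=1}^d\int_{t_{i-1}(b)}^{t_i(b)}H(\tau_ip_t)\,dt.
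\end{equation}
This function is nondecreasing and $C$-Lipschitz. For a constant path it equals $\delta(p)b$. For $a>0$, the \emph{rescaled path} $t\mapsto p_{at}$ has the function $S_p(ab)/a$.

\begin{lemma}\label{lem:compact}
Every sequence of paths has a subsequence $(p^n)$ for which there is a path $p$ with $S_p(b)\ge\limsup_nS_{p^n}(b)$ for all $b>0$.
\end{lemma}

\begin{proof}
Choose the subsequence to converge weakly in $L^2$ on every bounded interval, and let $p$ be the limit. The functions $N_i$ converge locally uniformly, and hence so do the $t_i$. By concavity, $\int_0^th_i(p_s)\,ds$ is weakly upper semicontinuous in the path.
\end{proof}

\begin{lemma}\label{lem:interior}
There are $\eps>0$ and a Borel map $\iota\colon\calP\to\calP_\eps$ such that $S_{\iota\circ p}\ge S_p$ for every path $p$.
\end{lemma}

\begin{proof}
Write $p\in\calP$ as the product of its conditional distributions $p(\cdot\,|z)$ on $\{y\in\calD_i:\tau_{i+1}y=z\}$, for $1\le i\le d$ and $z\in\calD_{i+1}$. Take $p(\cdot\,|z)$ uniform if $z$ has mass zero. Fix a small $\eta>0$ and do the following for each $i$ in turn. Whenever $z\in\calD_{i+1}$ and $r=p(\cdot\,|z)$ has an entry smaller than $\eta$, replace $r$ by $r'=(1-k\eta)r+\eta$, where $k$ is the number of entries. Keep all other conditional distributions. The final vector lies in $\calP_\eps$ with $\eps=\eta^d$. We show that step $i$ does not decrease $S$.

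By concavity,
\[
H(r')-H(r)\ge\eta\sum_y(1-kr_y)\log\frac1{r'_y}\ge\eta\Big(\frac12\log\frac1{2\eta}-C\Big).
\]
Indeed, a term with $r_y\le1/k$ is nonnegative, and in the other terms $r'_y\ge1/k$. Let $m(p)$ be the total mass of the altered $z$. The step increases $h_i$ by at least $(\frac12\log\frac1{2\eta}-C)\eta m(p)$. It changes $\chi_j$ for $j\le i$, and $h_j$ for $j<i$, by at most $C\eta m(p)$. It changes nothing for $j>i$.

Apply the step along a path and put $J(t)=\int_0^tm(p_s)\,ds$. For $j\le i$, the time $t_j(b)$ changes by at most $C\eta J(t_j(b))\le C\eta J(t_i(b))$. By the first expression in \eqref{eq:S}, $S(b)$ increases by at least $(\frac12\log\frac1{2\eta}-C)\eta J(t_i(b))$. This is nonnegative if $\eta$ is small.
\end{proof}

\subsection{Lower bounds}
Given a path $p$, let $\mu_p$ be the product measure on $\calD^\bbN$ with marginals $\bar p_j=\int_{j-1}^jp_t\,dt$. Fix $C_0=2+1/\min\chi_d$.

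\begin{lemma}\label{lem:mass}
Let $p$ take values in $\calP_\eps$ and let $b\ge1$. Outside a set of $\mu_p$-measure at most $Cb\exp(-cb^{1/3})$,
\[
\mu_p(Q_b(\omega))\le\exp\big(-S_p(b)+Cb^{2/3}\big).
\]
The constants may depend on $\eps$, but not on $p$.
\end{lemma}

\begin{proof}
We have
\[
-\log\mu_p(Q_b(\omega))=\sum_{i=1}^d\ \sum_{n_{i-1}<j\le n_i}-\log\tau_i\bar p_j(\tau_i\omega_j).
\]
Apply Hoeffding's inequality to the partial sums of length at most $C_0b$ of the sequences $\chi_i(\omega_j)$ and $-\log\tau_i\bar p_j(\tau_i\omega_j)$. Outside a set of the stated measure, all of them are within $b^{2/3}$ of their expectations. Then $n_i=t_i(b)+O(b^{2/3})$. The expectation of $-\log\tau_i\bar p_j(\tau_i\omega_j)$ is $H(\tau_i\bar p_j)\ge\int_{j-1}^jH(\tau_ip_t)\,dt$, and the claim follows from \eqref{eq:S}.
\end{proof}

\begin{corollary}\label{cor:lower}
\leavevmode
\begin{enumerate}[(i)]
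\item If $p$ takes values in $\calP_\eps$, then $\dimH R\mu_p\ge\liminf_{b\to\infty}S_p(b)/b$.
\item $\ldimB K\ge S_p(b)/b$ for every path $p$ and every $b>0$.
\item Suppose that
\begin{equation}\label{eq:surplus}
\text{for each $\alpha\in(0,1)$, some path satisfies }S_p(b)\ge\gamma b+b^\alpha\text{ for all large }b.
\end{equation}
Then \eqref{D} holds and $\ldimB K>\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:interior} we may assume throughout that the paths take values in $\calP_\eps$. By the Borel--Cantelli lemma, applied at integer levels, the bound in Lemma~\ref{lem:mass} holds almost surely for all large $b$. If $\mu_p(Q_b(\omega))/\varphi(e^{-b})\to0$ almost surely, then the mass distribution principle and Lemma~\ref{lem:net} give $\calH^\varphi(F)=\infty$ for every Borel set $F$ with $R\mu_p(F)>0$. This proves (i). It also gives $\calH^{\varphi_\alpha}(K)=\infty$ in (iii), on using \eqref{eq:surplus} with an exponent larger than $\max\{\alpha,2/3\}$.

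For (ii), apply Lemma~\ref{lem:mass} to the path $t\mapsto p_{t/k}$ at level $kb$. As $k\to\infty$, there are at least $\exp(kS_p(b)-o(k))$ cubes of that level. The last assertion of (iii) follows from (ii).
\end{proof}

\subsection{Upper bounds}
For $\omega\in\calD^\bbN$ and $L\in\bbN$, let $p^{\omega,L}$ be the path whose value on $(kL,(k+1)L]$ is the frequency vector of the block $\omega_{kL+1}\cdots\omega_{(k+1)L}$.

\begin{lemma}\label{lem:count}
Let $b\ge2$ and $L\le b$. The set of $\omega$ with $S_{p^{\omega,L}}(b)\le s$ meets at most $\exp\big(s+CL+C(b/L)\log b\big)$ cubes of level $b$.
\end{lemma}

\begin{proof}
There are at most $\exp(C(b/L)\log b)$ choices for the frequency vectors of the blocks contained in $[1,C_0b]$. Fix one. It determines $S(b)$ and the $t_i(b)$, and $n_i(\omega,b)$ lies in the same block as $t_i(b)$. The cube $Q_b(\omega)$ is then determined by the letters in these at most $d$ blocks, together with the $\tau_i$-images of the other blocks between $t_{i-1}(b)$ and $t_i(b)$, for each $i$. There are at most $e^{LH(q)}$ words of length $L$ with frequency vector $q$. So at most $\exp(CL+S(b))$ cubes occur.
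\end{proof}

The next proposition is a version of the dimension formula of Das and Simmons \cite{DS}, in which the supremum is attained.

\begin{proposition}\label{prop:optimal}
We have $\gamma=\max_p\inf_{b>0}S_p(b)/b$, and the maximum is attained by a path with values in $\calP_\eps$.
\end{proposition}

\begin{proof}
No path gives more than $\gamma$, by Lemma~\ref{lem:interior} and Corollary~\ref{cor:lower}(i). Let $\gamma'<\gamma$ and $M>1$. We claim that some path has $S_p(b)>\gamma'b$ on $[1,M]$. Otherwise, by rescaling, for every $k\in\bbN$ and every path there is an integer $b\in[k,Mk+1]$ with $S_p(b)\le\gamma'b+C$. Apply this to the paths $p^{\omega,L}$ with $L=\lfloor\sqrt k\rfloor$. By Lemma~\ref{lem:count}, $\calD^\bbN$ has a cover that uses at most $\exp(\gamma'b+o(k))$ cubes of each such level $b$. Letting $k\to\infty$ gives $\dimH K\le\gamma'$, a contradiction.

After rescaling, we thus have paths with $S_{p^n}(b)>(\gamma-1/n)b$ on $[1/n,n]$. Now apply Lemmas~\ref{lem:compact} and~\ref{lem:interior}.
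\end{proof}

Put $\gamma_*=\max_{p\in\calP}\delta(p)$. By Lemma~\ref{lem:interior} this maximum is attained in $\calP_\eps$.

\begin{lemma}\label{lem:regular}
Let $b\ge2$ and $0<\eta\le1/4$. Consider the $\omega$ for which there is $p\in\calP$ such that, for all $n\le C_0b$, each digit $x$ occurs $np(x)\pm\eta b$ times in $\omega_1\cdots\omega_n$. They meet at most $\exp\big((\gamma_*+C\eta^{1/3})b+C\eta^{-1/2}\log b\big)$ cubes of level $b$.

Consequently $\gamma_*$ is the maximum of $\dimH R\mu$ over the ergodic measures $\mu$, and \eqref{C} is equivalent to $\gamma_*=\gamma$.
\end{lemma}

\begin{proof}
Take $L=\lceil\sqrt\eta\,b\rceil$. The frequency vectors of the relevant blocks are within $C\sqrt\eta$ of $p$. Hence $S_{p^{\omega,L}}(b)\le(\delta(p)+C\eta^{1/3})b$, and Lemma~\ref{lem:count} gives the bound.

If $\mu$ is ergodic and $\eta$ is fixed, then $\mu$-almost every $\omega$ satisfies the hypothesis for all large $b$. So $\dimH R\mu\le\gamma_*+C\eta^{1/3}$ for every $\eta$. By Corollary~\ref{cor:lower}(i), a Bernoulli measure attains $\gamma_*$.
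\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We begin with the perturbation of a constant path.

\begin{proposition}\label{prop:constant}
If $\gamma_*=\gamma$ and $K$ does not have uniform fibres, then \eqref{eq:surplus} holds.
\end{proposition}

\begin{proof}
Take $p\in\calP_\eps$ with $\delta(p)=\gamma$. Put $\beta_i=h_i(p)/\chi_i(p)$ and $\ell_i=I_i-\beta_i\chi_i\in\bbR^\calD$, so that $\langle\ell_i,p\rangle=0$. If every $\ell_i$ vanished, the conditional probabilities of $p$ would be $e^{-\beta_i\chi_i(y)}$, and \eqref{eq:uniform} would hold. So some $\ell_i$ is nonzero. The numbers $\chi_i(p)$ are distinct, so the analytic function $\theta\mapsto\ell(\theta)=\sum_i\chi_i(p)^{-\theta}\ell_i$ has isolated zeros.

Given $\alpha$, choose $\theta$ with $\max\{\alpha,1/2\}<\theta<1$ and $\ell(\theta)\ne0$. Since $\langle\ell(\theta),p\rangle=0$, the vector $\ell(\theta)$ is not constant. Hence there is $v$ with $\sum_xv(x)=0$, $|v(x)|\le\eps/2$ for all $x$, and $\langle\ell(\theta),v\rangle>0$. Put $q_t=p+\min\{1,t^{\theta-1}\}v$. For this path $t_i(b)=b/\chi_i(p)+O(b^\theta)$, and Taylor's theorem gives
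\begin{align*}
S_q(b)&=\sum_i\Big(\beta_ib+\int_0^{t_i(b)}(h_i-\beta_i\chi_i)(q_t)\,dt\Big)\\
&=\gamma b+\theta^{-1}\langle\ell(\theta),v\rangle b^\theta+O(b^{2\theta-1}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $K$ has uniform fibres, and put $\beta=\sum_i\beta_i$. The Bernoulli measure $\mu$ with marginal $\prod_ie^{-\beta_i\chi_i(x)}$ satisfies $\mu(Q_b(\omega))\approx e^{-\beta b}$. By Lemma~\ref{lem:net}, $\dimH K=\dimB K=\dimH R\mu=\beta$ and $0<\calH^\beta(K)<\infty$. So \eqref{A}, \eqref{B} and \eqref{C} hold.

If \eqref{C} holds and \eqref{A} fails, then $\gamma_*=\gamma$ and the fibres are not uniform. Proposition~\ref{prop:constant} and Corollary~\ref{cor:lower}(iii) give \eqref{D}. This proves (ii).

Suppose that \eqref{A} holds, and let $p$ be a path with $S_p(b)\ge\gamma b$ for all $b$. Fix $b$, and let $q$ be obtained by replacing $p$ on $(0,t_1(b))$ by its average over that interval. This changes none of the times $t_i(b)$. By the second expression in \eqref{eq:S} and the strict concavity of $H$, we have $S_q(b)>S_p(b)$ unless $p$ is almost everywhere constant on $(0,t_1(b))$. But $S_q(b)\le\gamma b$ by Corollary~\ref{cor:lower}(ii). As $b$ is arbitrary, $p$ is almost everywhere constant, and $\gamma_*=\gamma$. If the fibres were not uniform, Proposition~\ref{prop:constant} and Corollary~\ref{cor:lower}(iii) would contradict \eqref{A}.

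Finally suppose that $0<\calH^\varphi(K)<\infty$. By Lemma~\ref{lem:net}, $\calM^\varphi$ is a finite nonzero measure. If $\pi$ permutes finitely many terms of a sequence, then $\pi(Q_b(\omega))=Q_b(\pi\omega)$ for all $\omega$ and all sufficiently large $b$. Hence $\calM^\varphi$ is exchangeable. By de Finetti's theorem \cite{HS}, it is a multiple of a mixture of Bernoulli measures.

Let $G_m$ be the set of $\omega$ for which there is $p\in\calP$ such that, for all $n$, each digit $x$ occurs $np(x)\pm mn^{2/3}$ times in $\omega_1\cdots\omega_n$. The union of the $G_m$ has full measure for every Bernoulli measure, so $\calM^\varphi(G_m)>0$ for some $m$. Apply Lemma~\ref{lem:regular} with $\eta=mC_0^{2/3}b^{-1/3}$. For large $b$, the set $G_m$ meets at most $\exp(\gamma_*b+b^{9/10})$ cubes of level $b$. Since it has positive measure,
\[
\varphi(e^{-b})\ge c\exp(-\gamma_*b-b^{9/10})\quad\text{for all large }b.
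\]
If $\gamma_*<\gamma$, this forces $\calH^\varphi(K)=\infty$. So $\gamma_*=\gamma$, and $\varphi\ge c\varphi_{9/10}$ near zero. Thus \eqref{D} fails, and Proposition~\ref{prop:constant} shows that the fibres are uniform.
\end{proof}

\section{A Hardy-type inequality}\label{sec:hardy}

This section is independent of the sponge. Let $\psi\colon[0,\infty)\to[0,\infty)$ be Lipschitz, with $\psi(0)=0$ and $1<c_1\le\psi'\le c_2$ almost everywhere. Let $\rho\colon(0,\infty)\to\bbR$ be bounded and measurable. For $a>0$ put
\[
\psi_a(s)=\psi(as)/a,\qquad\rho_a(s)=\rho(as).
\]
An integrand with the factor $W(s)$ is understood to vanish where $W(s)=0$.

\begin{proposition}\label{prop:hardy}
Let $0<\alpha<1$ and $\Lambda>0$. There is $b_0\ge1$ such that for every $M>b_0$ there is $a>0$ with the following property. For every probability measure $w$ on $[b_0,M]$, the function $W(s)=w([s,\infty))$ satisfies
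\begin{equation}\label{eq:hardy}
E:=\int_0^M\Big(\frac{W(\psi_a(s))}{W(s)}-\rho_a(s)\Big)^2W(s)\,ds\ge\Lambda\int b^\alpha\,dw(b).
\end{equation}
\end{proposition}

It is essential that $b_0$ does not depend on $M$. The rescaling $a$ will be chosen with the following lemma.

\begin{lemma}\label{lem:select}
For each $n\in\bbN$, let $\xi_{n,0},\dots,\xi_{n,n-1}$ be nonnegative numbers with average at most $\beta$. There are nonnegative numbers $\xi_0,\xi_1,\dots$ and $z\in[0,\beta]$ such that $m^{-1}\sum_{j<m}\xi_j\to z$, and such that for every $m$ there are $n$ and $0\le k\le n-m$ with $\sum_{j<m}|\xi_{n,k+j}-\xi_j|<1$.
\end{lemma}

\begin{proof}
Extend the $n$th row by zeros to a point $\xi^n$ of the compact space $[0,\infty]^{\bbN\cup\{0\}}$, and let $\sigma$ be the shift. Let $\nu$ be a weak limit point of the measures $n^{-1}\sum_{k<n}\delta_{\sigma^k\xi^n}$. It is invariant, and the integral of the zeroth coordinate is at most $\beta$. By Birkhoff's theorem, the support of $\nu$ contains a point $\xi$ with finite coordinates whose averages converge to some $z\le\beta$. For any neighbourhood of $\xi$, there are infinitely many $n$ for which a fixed positive proportion of the points $\sigma^k\xi^n$, $k<n$, lie in it. This gives the last assertion.
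\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
Fix $\beta\in(\alpha,1)$ and write $E'=2E+2$. We show that if $b_0$ is large enough, then for each $M$ there is $a$ such that every $w$ satisfies
\begin{equation}\label{eq:tail}
W(b)\le E'b^{-\beta}\quad\text{for }b\ge b_0.
\end{equation}
Integration by parts then gives $\int b^\alpha\,dw\le\frac\beta{\beta-\alpha}b_0^{\alpha-\beta}(2E+2)$. Since $\int b^\alpha\,dw\ge1$, this implies \eqref{eq:hardy} for large $b_0$.

A \emph{slow solution of length $n$} is a nonincreasing function $V\colon(0,\infty)\to[0,\infty)$ for which there is $A>0$ with
\begin{equation}\label{eq:slow}
V(e^nA)\ge e^{-\beta n}V(A)>0,\qquad\int_A^{e^nA}\Big(\frac{V(\psi(s))}{V(s)}-\rho(s)\Big)^2ds\le A.
\end{equation}

\smallskip
\emph{Case 1: for some $n$ there is no slow solution of length $n$.} Take $a=1$. Suppose that $b\ge e^{-n}b_0$ and $W(b)>E'b^{-\beta}$, and put $A=e^{-n}b$. As $W\ge W(b)$ on $[A,b]$, the integral in \eqref{eq:slow} with $V=W$ is at most $E/W(b)\le b^\beta$. This is at most $A$ if $b_0$ is large. Since $W$ is not a slow solution,
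\begin{equation}\label{eq:back}
W(e^{-n}b)>e^{\beta n}W(b)>E'(e^{-n}b)^{-\beta}.
\end{equation}
If \eqref{eq:tail} fails at some point, we can iterate \eqref{eq:back} until $b\in[e^{-n}b_0,b_0)$, and then apply it once more. This is impossible, because $W=1$ on $(0,b_0]$.

\smallskip
\emph{Case 2: there are slow solutions $V_n$ of every length $n$.} Let $A_n$ be the corresponding values of $A$. Apply Lemma~\ref{lem:select} to the numbers
\[
\xi_{n,j}=\log\frac{V_n(e^jA_n)}{V_n(e^{j+1}A_n)}.
\]
Given $M$, choose $m$ with $e^m\ge c_2M^2$, and take $n,k$ from the lemma. Put $a=e^kA_n$ and $V(s)=V_n(as)/V_n(a)$. Then
\begin{equation}\label{eq:Verror}
\int_1^{e^m}\Big(\frac{V(\psi_a(s))}{V(s)}-\rho_a(s)\Big)^2ds\le\frac{A_n}a\le1.
\end{equation}
Moreover, by the monotonicity of $V$,
\begin{equation}\label{eq:Vregular}
|\log V(s)+z\log s|\le g(\log s)\quad\text{for }1\le s\le e^m,
\end{equation}
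where $g$ is nondecreasing and $g(u)=o(u)$ as $u\to\infty$. The function $g$ depends only on the sequence $(\xi_j)$, and so not on $M$.

Fix $\theta\in(\beta,1)$ and put $\zeta=1-\theta$. We claim that, if $b_0$ is large and $b\ge b_0$, then
\begin{equation}\label{eq:forward}
W(b)>E'b^{-\theta}\quad\Longrightarrow\quad W(b^{1+\zeta})>E'(b^{1+\zeta})^{-\theta}.
\end{equation}
Since $W$ vanishes beyond $M$, iterating \eqref{eq:forward} shows that $W(b)\le E'b^{-\theta}$ for all $b\ge b_0$. This implies \eqref{eq:tail}.

Assume the left side of \eqref{eq:forward}; in particular $b\le M$. Below, $o(1)$ tends to zero as $b\to\infty$, uniformly in $M$ and $w$. Put
\[
f(s)=\Big(\frac{W(\psi_a(s))}{W(s)}-\frac{V(\psi_a(s))}{V(s)}\Big)^2W(s)\quad\text{for }s\ge1.
\]
By \eqref{eq:Verror} and $W\le1$, we have $\int_1^\infty f\le E'$. The interval $J=(\psi_a^{-1}(b),b]$ has length at least $(1-1/c_1)b$. Its images under the iterates of $\psi_a$ are disjoint, and $\psi_a'\ge1$. Therefore $\int_J\sum_{j\ge0}f(\psi_a^j(s))\,ds\le E'$, and there is $s_0\in J$ whose orbit $s_j=\psi_a^j(s_0)$ satisfies
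\begin{equation}\label{eq:orbit}
\sum_{j\ge0}f(s_j)\le CE'/b.
\end{equation}
Let $l$ be the least index with $s_l\ge b^{1+\zeta}$. Then $l=O(\log b)$ and $s_l\le c_2b^{1+\zeta}\le e^m$. By \eqref{eq:Vregular}, $V(s_j)=s_j^{-z}b^{o(1)}$ for $j\le l$.

Put $X_j=W(s_j)/V(s_j)$. If $j<l$ and $X_j>0$, then
\[
f(s_j)=\frac{V(s_{j+1})^2}{V(s_j)}\cdot\frac{(X_{j+1}-X_j)^2}{X_j}\ge b^{-(1+\zeta)z-o(1)}\big(\sqrt{X_{j+1}}-\sqrt{X_j}\big)^2.
\]
The resulting inequality also holds if $X_j=0$, for then $X_{j+1}=0$. By \eqref{eq:orbit} and the Cauchy--Schwarz inequality,
\[
\big(\sqrt{X_l}-\sqrt{X_0}\big)^2\le E'b^{(1+\zeta)z-1+o(1)}.
\]
On the other hand $X_0\ge W(b)/V(s_0)\ge E'b^{z-\theta-o(1)}$. As $z<1$, we have $(1+\zeta)z-1<z-\theta$. Hence $X_l\ge X_0/4$ for large $b$, and
\[
W(b^{1+\zeta})\ge W(s_l)\ge\frac{V(s_l)}{4V(s_0)}\,W(b)\ge b^{-\zeta z-o(1)}W(b).
\]
Since $z<\theta$, this proves \eqref{eq:forward}.
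\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

Let $\calU\subset\bbR^\calD$ be the space spanned by $\chi_1$, $\chi_2$ and the functions of the form $u\circ\tau_3$. We first move an optimal path into a region where entropy can be exchanged.

\begin{lemma}\label{lem:region}
Suppose that $K$ is non-degenerate. There is a compact set $\calK$ of strictly positive probability vectors such that $I_1^p\notin\calU$ for all $p\in\calK$, and such that some path with values in $\calK$ satisfies $S(b)\ge\gamma b$ for all $b>0$.
\end{lemma}

\begin{proof}
Let $\kappa=\min_{\calP_\eps}h_1/\chi_1$. By (N1) some column has at least two digits, so $\kappa>0$. For $p\in\calP$ define
\[
\hat p(x)=\tau_2p(y)\,\frac{e^{-\kappa\chi_1(x)}}{Z_\kappa(y)},\qquad y=\tau_2x.
\]
By Gibbs' inequality in each column, $(h_1-\kappa\chi_1)(\hat p)\ge(h_1-\kappa\chi_1)(p)$. Choose $\eps'\in(0,\eps]$ with $\hat p\in\calP_{\eps'}$ for all $p\in\calP_\eps$, and put
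\[
\calK=\{p\in\calP_{\eps'}:\chi_1(p)\le\chi_1(\hat p)\}.
\]

Take the path $p$ from Proposition~\ref{prop:optimal}. Let $q_t=\hat p_t$ if $\chi_1(\hat p_t)<\chi_1(p_t)$, and $q_t=p_t$ otherwise. Then $q$ takes values in $\calK$. Only the first term of the first sum in \eqref{eq:S} is affected, and the new time $t_1'=t_1'(b)$ is at least $t_1=t_1(b)$. Since $h_1\ge\kappa\chi_1$ on $\calP_\eps$,
\begin{align*}
\int_0^{t_1'}h_1(q_t)\,dt-\kappa b&=\int_0^{t_1'}(h_1-\kappa\chi_1)(q_t)\,dt\\
&\ge\int_0^{t_1}(h_1-\kappa\chi_1)(p_t)\,dt=\int_0^{t_1}h_1(p_t)\,dt-\kappa b.
\end{align*}
Thus $S_q(b)\ge S_p(b)\ge\gamma b$.

Now suppose that $p\in\calK$ and $I_1^p=\lambda\chi_1+\nu\chi_2+u\circ\tau_3$. Then $p$ is proportional to $e^{-\lambda\chi_1}$ on each column, so $I_1^p=\lambda\chi_1+\log Z_\lambda\circ\tau_2$. It follows that $\log Z_\lambda=\nu\chi_2+u\circ\tau_3$. Among the vectors of this form with a fixed positive $\tau_2$-marginal, the mean of $\chi_1$ decreases strictly with $\lambda$, by (N1). So $\chi_1(p)\le\chi_1(\hat p)$ gives $\lambda\ge\kappa$. If $\Delta>0$ is the largest oscillation of $\chi_1$ on a column, then $p\in\calP_{\eps'}$ gives an upper bound as well:
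\begin{equation}\label{eq:range}
\kappa\le\lambda\le\Delta^{-1}\log(1/\eps').
\end{equation}
This contradicts (N2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Corollary~\ref{cor:lower}(iii) it suffices to prove \eqref{eq:surplus}. Fix $\alpha\in(0,1)$.

Let $\Pi$ be the orthogonal projection onto $\calU^\perp$. For $p\in\calK$ put
\[
v(p)=\frac{\Pi I_1^p}{\|\Pi I_1^p\|^2},\qquad r(p)=-\langle I_2^p,v(p)\rangle.
\]
These are continuous on $\calK$, and $\langle I_1^p,v(p)\rangle=1$. Since $v(p)\perp\calU$, adding a multiple of $v(p)$ to $p$ changes neither $\chi_1(p)$, $\chi_2(p)$ nor $\tau_3p$. So it changes no $\chi_i$, and no $h_i$ with $i\ge3$. Uniformly for $p\in\calK$ and small $|y|$, we have $p+yv(p)\in\calP$ and
\begin{equation}\label{eq:taylor}
\begin{aligned}
h_1(p+yv(p))&\ge h_1(p)+y-Cy^2,\\
h_2(p+yv(p))&\ge h_2(p)-r(p)y-Cy^2.
\end{aligned}
\end{equation}

Let $p$ be the path from Lemma~\ref{lem:region}, and define
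\[
\psi=N_1\circ N_2^{-1},\qquad\rho(s)=r\big(p_{N_2^{-1}(s)}\big).
\]
By \eqref{eq:order}, these satisfy the assumptions of Section~\ref{sec:hardy}. The rescaled path $p^a_t=p_{at}$ also has $S_{p^a}(b)\ge\gamma b$, and it gives rise in the same way to $\psi_a$ and $\rho_a$. Write $N_2^a$ for its function $N_2$.

For a measurable function $y$ with $|y|\le y_0$, where $y_0>0$ is a small constant, consider the path
\[
q_t=p^a_t+\chi_2(p^a_t)\,y(N_2^a(t))\,v(p^a_t).
\]
It has the same times $t_i(b)$ as $p^a$. The substitution $s=N_2^a(t)$ sends $t_1(b)$ to $\psi_a^{-1}(b)$ and $t_2(b)$ to $b$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:gain}
S_q(b)\ge\gamma b+\Gamma_y(b),\qquad\Gamma_y(b)=\int_0^{\psi_a^{-1}(b)}y\,ds-\int_0^b(\rho_ay+C_1y^2)\,ds,
\end{equation}
where $C_1>0$ does not depend on $a$ or $y$.

Put $c_0=\min\{1/(2C_1),\,y_0/(1+\sup|\rho|)\}$, and take $b_0$ from Proposition~\ref{prop:hardy} with $\Lambda=2/c_0$. Given $M>b_0$, take the corresponding $a$. For a probability measure $w$ on $[b_0,M]$, Fubini's theorem gives
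\[
\int\Gamma_y\,dw=\int_0^M\Big[y\Big(\frac{W\circ\psi_a}W-\rho_a\Big)-C_1y^2\Big]W\,ds.
\]
Choose $y=c_0(W\circ\psi_a/W-\rho_a)$ where $W>0$, and $y=0$ elsewhere. Then $|y|\le y_0$, and \eqref{eq:hardy} yields
\[
\int\Gamma_y\,dw\ge\frac{c_0}2E\ge\int b^\alpha\,dw.
\]

The set $\{y\in L^2(0,M):|y|\le y_0\}$ is convex and weakly compact. The function $\int(\Gamma_y(b)-b^\alpha)\,dw(b)$ is concave and weakly upper semicontinuous in $y$, and it is affine and weak-$*$ continuous in $w$. By the minimax theorem \cite{Si}, a single $y$ makes it nonnegative for every $w$. Extend this $y$ by zero. Taking point masses for $w$ and using \eqref{eq:gain}, we obtain a path with
\[
S_q(b)\ge\gamma b+b^\alpha\quad\text{for }b_0\le b\le M.
\]
Since $b_0$ is independent of $M$, Lemma~\ref{lem:compact} provides a path that satisfies this inequality for all $b\ge b_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}(i)]
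By the assumption on $\calD$, for almost every $\chi$ condition (N1) holds and $\chi_2$ is not of the form $u\circ\tau_3$. Let $n=\dim\Omega(\calD)$. Condition (N2) fails exactly on the projection to $\Omega(\calD)$ of the zero set of
\[
(\chi,\lambda,\nu,u)\longmapsto\log Z_\lambda-\nu\chi_2-u\circ\tau_3\in\bbR^{\calD_2},\qquad\lambda>0.
\]
This map is a submersion: adding $s$ to $\chi_1$ on one column subtracts $\lambda s$ from the corresponding coordinate and leaves the others unchanged. Its zero set is therefore a manifold of dimension $n+2+\#\calD_3-\#\calD_2<n$, whose projection is null. So almost every $\chi$ is non-degenerate.

Fix a non-degenerate $\chi$ for which $\chi_2$ is not of the form $u\circ\tau_3$. The proof of Theorem~\ref{thm:gap} uses (N2) only for $\lambda$ in the range \eqref{eq:range}. Near $\chi$ we can keep $\eps$ and $\eps'$ fixed, so this range stays in a fixed compact interval $J\subset(0,\infty)$. The distance from $\log Z_\lambda$ to the span of $\chi_2$ and the functions $u\circ\tau_3$ is jointly continuous in $\lambda\in J$ and in the exponents near $\chi$, and it is positive at $\chi$. Hence \eqref{D} holds in a neighbourhood of $\chi$. The union of these neighbourhoods is open and has full measure, and so it is dense.
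\end{proof}

\section{Examples}\label{sec:ex}

The first example proves Corollary~\ref{cor:generic}(ii).

\begin{example}
By \cite[Theorem 2.8]{DS} there is a sponge in $\bbR^3$, satisfying \eqref{eq:order} and \eqref{eq:disjoint}, whose Hausdorff dimension exceeds the supremum of the dimensions of its invariant measures. Thus $\gamma_*<\gamma$.

For this sponge $\#\calD_1>\#\calD_2>\#\calD_3$. Otherwise $h_1$ or $h_2$ would vanish identically, and the functions $S_p$ and $\delta$ would be those of the planar carpet formed by the other two coordinates. Since \eqref{C} holds in the plane \cite{LG}, Proposition~\ref{prop:optimal} would give $\gamma=\gamma_*$.

Pass to the second iterate of the system, whose digit sets are $\calD_i\times\calD_i$. These satisfy the assumption of Corollary~\ref{cor:generic}(i), and the attractor is unchanged. The number $\gamma_*$ does not increase, by the subadditivity of entropy and the formula
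\[
\delta(p)=\sum_i\Big(\frac1{\chi_i(p)}-\frac1{\chi_{i-1}(p)}\Big)H(\tau_ip),\qquad\chi_0=\infty,
\]
whose coefficients are positive.

If every exponent is multiplied by a factor in $[e^{-\eta},e^\eta]$, the new value of $S_p(b)$ lies between $S_p(e^{-\eta}b)$ and $S_p(e^\eta b)$. By Proposition~\ref{prop:optimal}, both $\gamma$ and $\gamma_*$ therefore depend continuously on the exponents. Slightly increasing all exponents gives a nonempty open subset of the parameter space on which $\gamma_*<\gamma$. By Corollary~\ref{cor:generic}(i), condition \eqref{D} holds on an open dense part of it.
\end{example}

Our last example concerns the invariant sets studied in \cite{KP,Fe,QW2}. Their critical Hausdorff measure is positive under weak specification \cite{QW2}. It can vanish without that assumption.

\begin{example}\label{ex:zero}
\emph{The endomorphism $\operatorname{diag}(4,2)$ of the two-torus has a compact invariant set $K$ with $\dimH K=\dimB K=3/4$ and $\calH^{3/4}(K)=0$.}

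Define words $u_n,v_n$ of length $L_n$ by $u_0=1$, $v_0=0$ and
\[
u_{n+1}=u_n^{a_n}v_n^{a_n}u_n,\qquad v_{n+1}=u_n^{a_n}v_n^{a_n}v_n,\qquad a_n=L_n^2.
\]
Let $Y$ be the subshift of those $z\in\{0,1\}^\bbN$ which, for every $n$, are a shift of a concatenation of copies of $u_n$ and $v_n$. Put $\mathcal E_0=\{(0,0),(1,0)\}$ and $\mathcal E_1=\{(2,0),(2,1)\}$. Let $K_z$ be the set of points whose $j$th digit lies in $\mathcal E_{z_j}$ for all $j$. Then $K=\bigcup_{z\in Y}K_z$ is compact and invariant.

Write $F(k)=\sum_{j\le k}(2z_j-1)$. The set $K_z$ is covered by
\begin{equation}\label{eq:squares}
2^{\,3k/2+(F(2k)-F(k))/2}
\end{equation}
grid squares of side $4^{-k}$, which depend only on $z_1\cdots z_{2k}$. The natural product measure on the digit sequences gives them equal weights. The number of ones minus the number of zeros is $1$ in $u_n$ and $-1$ in $v_n$. Hence $|F(k)|\le k/L_n+2L_n$ for all $n$, and $F(k)=o(k)$ uniformly on $Y$. Also $Y$ has at most $32L_{n+1}\le96L_n^3$ words of any given length up to $4L_{n+1}$, so its number of words grows polynomially. It follows that $\dimH K=\dimB K=3/4$.

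Let $T$ be the $1$-periodic tent function with $T(0)=0$ and $T(1/2)=1$. For every $t$, the function $x\mapsto T(t+2x)-T(t+x)$ has mean zero on $[1,2]$ and is not identically zero. By compactness, its minimum there is at most $-c$, for some $c>0$ independent of $t$. For $z\in Y$ and $L=L_{n+1}$, the form of $u_{n+1}$ and $v_{n+1}$ gives a number $t$ with
\[
F(k)=a_n\big(T(t+k/L)-T(t)\big)+O(L_n)\quad\text{for }k\le4L.
\]
So for large $n$ there is $k\in[L,2L]$, depending only on $z_1\cdots z_{4L}$, with $F(2k)-F(k)\le-ca_n/2$. Cover $K_z$ by the squares counted in \eqref{eq:squares} for this $k$. Summing over the words of length $4L$, we obtain a cover of $K$ for which the sum of the side lengths to the power $3/4$ is at most $96L_n^3\,2^{-cL_n^2/4}$. This tends to zero.
\end{example}

\end{document}
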